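# Kobayashi's propagation theorem from the Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of T. Kobayashi's theorem that multiplicity-freeness propagates from the fibres of a holomorphic vector bundle to Hilbert spaces of sections. Earlier proofs use the uniqueness theorem for reproducing kernels to construct an anti-unitary operator, and then apply that construction again to a family of renormed Hilbert spaces. We need neither step. A comparison of Taylor coefficients in one chart and one application of the Cauchy–Schwarz inequality show that every intertwining operator is normal.

## 1. The theorem

Let $\mathcal V\to D$ be a Hermitian holomorphic vector bundle over a connected complex manifold. Let a group $H$ act on it by holomorphic bundle automorphisms that are unitary on the fibres. Then $H$ acts on the space $\mathcal O(D,\mathcal V)$ of holomorphic sections by $(hf)(x)=h\,f(h^{-1}x)$. We give this space the topology of uniform convergence on compact sets. Inner products are linear in the first variable.

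A unitary representation $(\pi,\mathcal H)$ of $H$ is *realized in* $\mathcal O(D,\mathcal V)$ if there is a continuous injective intertwining map $\mathcal H\to\mathcal O(D,\mathcal V)$. We treat this map as an inclusion. The representation is *multiplicity-free* if the algebra $\operatorname{End}_H(\mathcal H)$ of bounded intertwining operators is commutative.

An *anti-holomorphic bundle map* over an open set $U\subset D$ is an anti-holomorphic map $\sigma:\mathcal V|_U\to\mathcal V$ that covers a map $\sigma:U\to D$ and restricts to anti-unitary maps $\sigma_x:\mathcal V_x\to\mathcal V_{\sigma x}$. In holomorphic frames, $\sigma_xv=\overline{R(x)v}$ with $R$ an invertible holomorphic matrix. So if $f$ is a holomorphic section, then
$$x\mapsto\sigma_x^{-1}f(\sigma x)=R(x)^{-1}\overline{f(\sigma x)}$$
is a holomorphic section over $U$.

**Theorem 1.** *Let $\sigma$ be an anti-holomorphic bundle map over a non-empty open set $U\subset D$. Assume that for every $x\in U$:*

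1. *the fibre $\mathcal V_x=\bigoplus_i\mathcal V_x^{(i)}$ is a direct sum of pairwise inequivalent irreducible representations of a subgroup $M_x$ of the stabilizer $H_x$;*
2. *there is $h\in H$ such that $\sigma x=hx$ and $\sigma_x\mathcal V_x^{(i)}=h\mathcal V_x^{(i)}$ for all $i$.*

*Then every unitary representation of $H$ realized in $\mathcal O(D,\mathcal V)$ is multiplicity-free.*

The case $U=D$, $M_x=H_x$ is the main theorem of Kobayashi [K2] (Theorem 1.1 there, stated in full in §2.2). Theorem 1 also contains the two variants noted in [K2, §2.2], for invariant open subsets and for subgroups of the stabilizers.

## 2. Earlier proofs and what is new

Faraut and Thomas [FT] proved the theorem for the trivial line bundle and an involution $\sigma$. Akhiezer and Püttmann [AP, Proposition 3.3] simplified the proof of that case for compact groups. Kobayashi treated line bundles in [K1] and vector bundles in [K2]. Miglioli and Neeb [MN, Theorem 3.2] extended the theorem to Hilbert bundles over Banach manifolds. Theirs is the most concise proof of the full theorem that I know.

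The proofs in [K2] and [MN] follow the same plan, which comes from [FT].

- **(a)** Form the reproducing kernel of $\mathcal H$, a holomorphic section of a bundle over $D\times\overline D$. Show that its values on the diagonal determine it.
- **(b)** Show that the kernel determines the Hilbert space and its inner product.
- **(c)** Use equivariance and the hypothesis on the fibres to control the kernel on the diagonal.
- **(d)** Put $Jf=\sigma^{-1}\circ f\circ\sigma$, make $J\mathcal H$ a second Hilbert space, and compute its kernel. Conclude from (a)–(c) that $J$ is an anti-unitary operator on $\mathcal H$.
- **(e)** For each positive invertible intertwiner $A$, renorm $\mathcal H$ by $\langle A\,\cdot,\cdot\rangle$. Apply (d) to the new Hilbert space to get $JAJ^{-1}=A$.
- **(f)** Deduce that $JAJ^{-1}=A^*$ for all intertwiners, and finish with Gelfand's trick.

What is new here is the proof in §3. It keeps the idea of (c), applied directly to an arbitrary intertwiner. It reduces (a) to the uniqueness of the coefficients of a power series. **It replaces (b), (d), (e) and (f) by the inequality $\|A^*w\|\le\|Aw\|$, which follows from Cauchy–Schwarz.**

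Thus we work in a single Hilbert space, and we never have to show that $\sigma$ acts on it. The tools are Schur's lemma, the Riesz representation theorem, Cauchy's estimates and the identity theorem. As a small by-product, $U$ need not be stable under $H$ or $\sigma$, and $\sigma$ need not be injective.

The individual ingredients are classical. The form $Q$ below is Berezin's covariant symbol [B], without normalization. Comparing Taylor coefficients of Hilbert-space-valued holomorphic maps goes back at least to Calabi [C]. It is also a standard fact that a $*$-algebra of normal operators is commutative. We prove everything we need about these.

## 3. Proof of Theorem 1

Put $\mathcal A=\operatorname{End}_H(\mathcal H)$. This algebra contains $I$, and it is closed under adjoints because $\pi$ is unitary. For $v\in\mathcal V_x$, define $k(v)\in\mathcal H$ by
$$\langle f,k(v)\rangle=\langle f(x),v\rangle\qquad(f\in\mathcal H).$$
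The map $k$ is linear on each fibre. It satisfies $k(hv)=\pi(h)k(v)$, since $H$ acts unitarily on $\mathcal H$ and on the fibres.

**Step 1: Schur's lemma.** Fix $A\in\mathcal A$. For $v,w$ in the same fibre put $Q(v,w)=\langle Ak(v),k(w)\rangle$. This form is $H$-invariant. So for $x\in U$ it equals $\langle Tv,w\rangle$ on $\mathcal V_x$, where $T$ commutes with $M_x$. By Schur's lemma the summands $\mathcal V_x^{(i)}$ are mutually orthogonal, and $T$ is a scalar on each of them.

Take $h$ as in hypothesis 2. The anti-unitary operator $\tau=h^{-1}\sigma_x$ preserves each summand, so $T\tau=\tau T^*$. Hence
$$Q(\sigma w,\sigma v)=Q(\tau w,\tau v)=\langle\tau T^*w,\tau v\rangle=\langle v,T^*w\rangle=Q(v,w).\tag{1}$$

**Step 2: Taylor coefficients.** In $U$, choose coordinates $z$ and a holomorphic frame of $\mathcal V$ on a neighbourhood of the closed unit polydisc $\overline\Delta$. Let $e_j(z)\in\mathcal V_z$ be the vector for which $\langle\,\cdot\,,e_j(z)\rangle$ is the $j$-th coordinate in this frame. For $f\in\mathcal H$, the functions
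$$\langle f,k(e_j(z))\rangle=\langle f(z),e_j(z)\rangle,\qquad 
\langle k(\sigma e_j(z)),f\rangle=\langle\sigma_z^{-1}f(\sigma z),e_j(z)\rangle$$
are coordinates of holomorphic sections. Since $\mathcal H\to\mathcal O(D,\mathcal V)$ is continuous, they are bounded on $\overline\Delta$ by $C\|f\|$, with $C$ independent of $f$.

By Cauchy's estimates their Taylor coefficients obey the same bound. These coefficients therefore have the form $\langle f,a_{j\alpha}\rangle$ and $\langle b_{j\alpha},f\rangle$, for vectors $a_{j\alpha},b_{j\alpha}\in\mathcal H$ of norm at most $C$. Thus
$$k(e_j(z))=\sum_\alpha\bar z^\alpha a_{j\alpha},\qquad k(\sigma e_j(z))=\sum_\alpha z^\alpha b_{j\alpha},$$
with absolute convergence for $z\in\Delta$. The $a_{j\alpha}$ span a dense subspace of $\mathcal H$, because a section orthogonal to all of them vanishes on $\Delta$, and hence on $D$.

Put $v=e_i(z)$ and $w=e_j(z)$ in (1). Both sides become convergent power series in $z$ and $\bar z$. Comparing the coefficients of $\bar z^\alpha z^\beta$, and writing $m=(i,\alpha)$ and $n=(j,\beta)$, we get
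$$\langle Aa_m,a_n\rangle=\langle Ab_n,b_m\rangle\qquad\text{for all }A\in\mathcal A\text{ and all }m,n.\tag{2}$$

**Step 3: Cauchy–Schwarz.** Given finite sums $u=\sum s_ma_m$ and $w=\sum t_na_n$, put $u'=\sum\bar s_mb_m$ and $w'=\sum\bar t_nb_n$. Applying (2) to the three operators $A$, $I$ and $A^*A$ gives
$$\langle Au,w\rangle=\langle Aw',u'\rangle,\qquad\|u'\|=\|u\|,\qquad\|Aw'\|=\|Aw\|.$$
Therefore
$$|\langle u,A^*w\rangle|=|\langle Aw',u'\rangle|\le\|Aw\|\,\|u\|.$$
By density, $\|A^*w\|\le\|Aw\|$ for all $w\in\mathcal H$. The same holds with $A^*$ in place of $A$, so $A^*A=AA^*$ for every $A\in\mathcal A$.

If $X,Y\in\mathcal A$ are self-adjoint and $A=X+iY$, then
$$0=A^*A-AA^*=2i(XY-YX).$$
The self-adjoint elements span $\mathcal A$, so $\mathcal A$ is commutative. ∎

## 4. Complements

The proof of the main theorem is complete. This section shows that it also yields the other versions in [K2] and the extension in [MN].

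### 4.1. Kobayashi's second and third forms

These are translations of the hypotheses of Theorem 1. The deductions follow [K2, §§4.3 and 6].

**Corollary 2 (visible actions).** *Let $S\subset D$ be such that $U=H\cdot S$ is open and non-empty. Let $\sigma$ be an anti-holomorphic bundle map over $U$ with $\sigma(hv)=\theta(h)\sigma(v)$ for an automorphism $\theta$ of $H$. Suppose that every $s\in S$ is fixed by $\sigma$, and that $\mathcal V_s$ is a direct sum of $\sigma$-stable, pairwise inequivalent irreducible representations $\mathcal V_s^{(i)}$ of a subgroup $M_s\subset H_s$. Then the conclusion of Theorem 1 holds.*

*Proof.* At $x=gs$, take $M_x=gM_sg^{-1}$, $\mathcal V_x^{(i)}=g\mathcal V_s^{(i)}$ and $h=\theta(g)g^{-1}$. Then $\sigma x=\theta(g)s=hx$ and $\sigma_x\mathcal V_x^{(i)}=\theta(g)\mathcal V_s^{(i)}=h\mathcal V_x^{(i)}$. ∎

For the third form, suppose $\mathcal V=P\times_KV$. Here $P\to D$ is an $H$-equivariant principal $K$-bundle, and $(\mu,V)$ is a finite-dimensional unitary representation of $K$. Let $\sigma$ denote a diffeomorphism of $P$, together with automorphisms of $H$ and $K$, such that
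$$\sigma(hpl)=\sigma(h)\sigma(p)\sigma(l)\qquad(h\in H,\ p\in P,\ l\in K).$$

Assume that $\mu\circ\sigma$ is equivalent to the contragredient $\mu^\vee$. Equivalently, there is an anti-unitary operator $\varphi$ on $V$ with $\varphi\mu(l)=\mu(\sigma l)\varphi$. We take the lift $\sigma[p,v]=[\sigma p,\varphi v]$ to be anti-holomorphic. This is the compatibility with the holomorphic structure of $\mathcal V$ that is used in [K2, §6.3].

**Corollary 3 (associated bundles).** *In this setting, let $B\subset P$ be a set of $\sigma$-fixed points such that $HBK$ has an interior point. For each $b\in B$, let $N_b$ be a $\sigma$-stable subgroup of $\{l\in K:bl\in Hb\}$. Suppose that $\mu|_{N_b}$ is a sum of pairwise inequivalent irreducible representations $(\nu_i,V^{(i)})$ with $\nu_i\circ\sigma\simeq\nu_i^\vee$. Then the conclusion of Theorem 1 holds.*

*Proof.* Fix $b\in B$, with image $s\in D$. The space $\varphi V^{(i)}$ is an irreducible $N_b$-submodule, so it equals some $V^{(j)}$. Then $\nu_j\circ\sigma\simeq\nu_i^\vee\simeq\nu_i\circ\sigma$, so $j=i$. Hence the subspaces $[b,V^{(i)}]$ of $\mathcal V_s$ are $\sigma$-stable.

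The group $M_s=\{h\in H:hb\in bN_b\}$ acts on $\mathcal V_s=[b,V]$ with image $\mu(N_b)$. So these subspaces are irreducible and pairwise inequivalent under $M_s$. Now apply Corollary 2, with $U$ the interior of the image of $HB$ in $D$, and $S$ the part of the image of $B$ that lies in $U$. ∎

### 4.2. Hilbert bundles over Banach manifolds

In [MN, Theorem 3.2], $D$ is a connected complex Banach manifold and the fibres are Hilbert spaces. The evaluations $\mathcal H\to\mathcal V_x$ are continuous and locally bounded. Hypotheses 1 and 2 are replaced by the following condition, imposed for $x$ in a dense subset of a non-empty open set $U$:

> There is $h\in H$ with $\sigma x=hx$ such that $\tau=h^{-1}\sigma_x$ commutes with every self-adjoint element of $\operatorname{End}_{H_x}(\mathcal V_x)$.

Our proof gives multiplicity-freeness in this setting too. The condition says that $T\tau=\tau T^*$ for all $T\in\operatorname{End}_{H_x}(\mathcal V_x)$, so (1) holds at these points.

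Choose a coordinate ball $\Omega\subset U$ centred at $0$, and a trivialization over it. For each continuous linear functional $\lambda$ on the model fibre, let $e_\lambda(z)\in\mathcal V_z$ be the vector representing $\lambda$. As in Step 2, $k(e_\lambda(z))$ is weakly anti-holomorphic in $z$, and $k(\sigma e_\lambda(z))$ is weakly holomorphic. A weakly holomorphic map from an open subset of a Banach space to a Banach space is holomorphic [M, §8]. In particular both maps are continuous, so (1) holds throughout $\Omega$.

For $y\in\Omega$ and small $t\in\mathbb C$, expand
$$k(e_\lambda(ty))=\sum_{p\ge0}\bar t^{\,p}a_{\lambda,y,p},\qquad k(\sigma e_\lambda(ty))=\sum_{p\ge0}t^pb_{\lambda,y,p}.$$
The vectors $a_{\lambda,y,p}$ span a dense subspace, by the identity theorem. Put $z=sy+ty'$, $v=e_\lambda(z)$ and $w=e_{\lambda'}(z)$ in (1), and compare the coefficients of $\bar s^{\,p}t^q$. This gives (2) for $m=(\lambda,y,p)$ and $n=(\lambda',y',q)$. Step 3 then applies without change.
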